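\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\makeatletter\let\c@subsection\c@equation\makeatother
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\Zt}{\hat{\mathbb Z}_2}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\St}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\Pa}{$\Pi$-algebra}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
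\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bS}[1]{\mathbf S^{#1}}
\newcommand{\be}[1]{\mathbf e^{#1}}

\begin{document}
\title{Loop spaces and Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce Hilbert's tenth problem over $\QQ$ to each of three questions: whether an $H$-space is homotopy equivalent to a loop space, whether an $H$-group is $H$-equivalent to a loop space, and whether a \Pa\ is realizable. Only finitely many homotopy groups are involved, all finitely generated. By the recent negative solution of that problem, all three questions are undecidable. We also show that being a loop space cannot be tested on the $p$-completions.
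\end{abstract}
\maketitle

\section{introduction}\label{cint}

Every loop space is an $H$-space, and one of the oldest problems about $H$-spaces is to say which of them arise in this way. Criteria in terms of higher homotopies were given by Sugawara and Stasheff, and recast by May and Segal; see \cite{Sug,Sta,MayG,Seg}. Blanc \cite{BlaL} gave a criterion in terms of homotopy groups. He showed that the multiplication of an $H$-group $\X$ makes the shifted groups $\pi_{\ast-1}\X$ into a \Pa\ $\Omega^{-1}\pis\X$, and that $\X$ is $H$-equivalent to a loop space exactly when two families of higher operations vanish coherently. The first family serves to realize this \Pa. That realization problem goes back to J.H.C.~Whitehead \cite{JWh}, and has its own obstruction theories \cite{BlaHH,BDG}.

Each of these criteria asks for a coherent system of choices, and a bad choice at one stage can create an obstruction at the next. One would like to replace the search through these choices by a test, at least for spaces described by a finite amount of data. We show that this cannot be done. Call a simply connected space a \emph{Postnikov piece} if its homotopy groups are finitely generated and all but finitely many of them vanish.

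\begin{TA}[Theorem \ref{tone} below]
From any polynomial $f$ with integer coefficients one can construct an $H$-space $\X_f$, which is a Postnikov piece, such that the following are equivalent:
\begin{enumerate}
\item $\X_f$ is homotopy equivalent to a loop space;
\item $\X_f$ admits a homotopy-associative multiplication;
\item $f$ has a rational zero.
\end{enumerate}
For every $f$ and every prime $p$, the $p$-completion of $\X_f$ is a loop space.
\end{TA}

Here we are free to change the multiplication, and the obstruction is the Jacobi identity. In the setting of \cite{BlaL} a homotopy-associative multiplication is given in advance. The same phenomenon then occurs one stage higher, among triple Whitehead products:

\begin{TB}[Theorem \ref{ttwo} below]
From any polynomial $f$ with integer coefficients one can construct an $H$-group $\Z_f$, which is a Postnikov piece, such that the following are equivalent:
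\begin{enumerate}
\item $\Z_f$ is $H$-equivalent to a loop space;
\item the \Pa\ $\Omega^{-1}\pis\Z_f$ is realizable;
\item $f$ has a rational zero.
\end{enumerate}
For every $f$ and every prime $p$, the $p$-completion of $\Z_f$ is $H$-equivalent to a loop space.
\end{TB}

Both constructions are algorithmic (\S\ref{salg}). A recent preprint \cite{OAI} proves that no algorithm decides whether an integer polynomial has a rational zero; see also \cite{Sun}. This result is not used in Theorems A and B. Combined with them, it gives:

\begin{TC}
No algorithm decides any one of the following:
\begin{enumerate}
\item whether an $H$-space which is a Postnikov piece is homotopy equivalent to a loop space;
\item whether an $H$-group which is a Postnikov piece is $H$-equivalent to a loop space;
\item whether a simply connected \Pa\ with finitely many non-zero groups, all finitely generated, is realizable.
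\end{enumerate}
\end{TC}

By contrast, the homotopy groups and Postnikov invariants of simply connected finite complexes are computable \cite{Bro,CKP}, and homotopy equivalence of $H$-spaces is decidable through any given dimension \cite{Sim}.

Diophantine equations have entered homotopy theory before. Anick \cite{Ani} encoded them in Poincar\'e series of loop spaces. The closest earlier results known to us concern maps: \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKE} proved the extension problem undecidable by encoding equations in Whitehead products, Manin \cite{Man} studied this for a fixed target, and Kr\v c\'al related homogeneous equations to the existence of essential maps (see \cite[\S 1]{CKP}). That rational homotopy types are parametrized by algebraic varieties is due to Schlessinger and Stasheff \cite{SS}. The difficulty in our problem is that an $H$-space always has a rational delooping, namely a product of Eilenberg--Mac Lane spaces, so the equations must be imposed through torsion. We arrange that $2$-torsion prescribes the structure constants of any delooping modulo $2$, and that every integral solution with the right residues gives a delooping of one and the same space.

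\subsection{notation and conventions}\label{snac}
Spaces are pointed and of $CW$ type, and we pass freely between spaces and simplicial sets. The $d$-th Postnikov section is written $P_d$. The $2$-adic integers are $\Zt$, and $\ZZ_{(2)}=\Zt\cap\QQ$. The mod $2$ Steenrod algebra is $\St$, and its dual is $\St_\ast=\FF[\xi_1,\xi_2,\dotsc]$, with $\xi_0=1$ (see \cite{Mil}). Standard facts on the James construction and on Whitehead and Samelson products are in \cite{GWh}, and those on simplicial groups are in \cite{MayS}.

An \emph{$H$-group} is a connected homotopy-associative $H$-space. A \emph{\Pa} is a graded group with an action of the primary homotopy operations, and it is \emph{realizable} if it is isomorphic to $\pis\Y$ for some $\Y$. We use the following properties of $\Omega^{-1}\pis\X$ from \cite[\S 3]{BlaL}. It is natural for $H$-maps of $H$-groups, and equals $\pis\Y$ when $\X=\Omega\Y$. Its Whitehead products are, up to sign, the Samelson products of $\X$, and a suspension $\Sigma\alpha$ acts on it by composition with $\alpha$.

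\subsection{organization}
In section \ref{cinc} we convert a polynomial into a problem about vectors and covectors, and then into a graded ring. We construct $\X_f$ in section \ref{csg}, and in section \ref{ccom} we show that its homotopy type determines the commutators of any multiplication modulo $2$, which proves Theorem A. In section \ref{chg} we construct $\Z_f$. Finally, in section \ref{cpa} we prove Theorem B and discuss the algorithms.

\section{Incidence problems}\label{cinc}

This section is purely algebraic. It is a variant of von Staudt's constructions, as used by Mn\"ev \cite{Mne}, Sturmfels \cite{Stu} and Vakil \cite{Vak}, in which all non-degeneracy conditions are replaced by congruences.

\begin{defn}
An \emph{incidence problem} consists of an integer $r\geq1$, finite sets $I$ and $J$, and a subset $E\subseteq I\times J$. A \emph{configuration} $\sigma$ over a commutative ring $\Lambda$ is a family of vectors $p_i\in\Lambda^r$ ($i\in I$) and linear forms $\ell_j$ on $\Lambda^r$ ($j\in J$). It is \emph{exact} if $\ell_j(p_i)=0$ for all $(i,j)\in E$.
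\end{defn}

\begin{prop}\label{pinc}
From $f\in\ZZ[y_1,\dotsc,y_d]$ one can compute an incidence problem and an integral configuration $\sigma^0$, exact modulo $4$, such that:
\begin{enumerate}
\item[(a)] if $f$ has a rational zero, there is an exact integral configuration congruent to $\sigma^0$ modulo $4$;
\item[(b)] if there is an exact integral configuration congruent to $\sigma^0$ modulo $2$, then $f$ has a rational zero;
\item[(c)] there is always an exact configuration over $\Zt$ congruent to $\sigma^0$ modulo $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a positive integer $D>\deg f$, and set
$$
F_1=y_0^Df(y_1/y_0,\dotsc,y_d/y_0),\qquad F_2=s^2+s+4-y_0t .
$$
The polynomial $s^2+s+4$ has no rational root, but by Hensel's lemma it has a root $s_0\in4\Zt$. Thus a rational zero of $(F_1,F_2)$ has $y_0\neq0$, and gives a rational zero of $f$. Conversely, write a rational zero of $f$ as $(y_1/y_0,\dotsc,y_d/y_0)$ with all $y_k\in4\ZZ$. If $s\in4\ZZ$ is close enough to $s_0$, then $t=(s^2+s+4)/y_0$ lies in $4\ZZ_{(2)}$, so $(F_1,F_2)$ has a zero with all coordinates in $4\ZZ_{(2)}$. In any case it has a zero with all coordinates in $4\Zt$: take $s=s_0$ and the other variables $0$.

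By naming the intermediate results in the evaluation of $F_1$ and $F_2$, and duplicating variables where needed, we replace $F_1=F_2=0$ by an equivalent system in $z_0=1,z_1,\dotsc,z_{r-1}$, with equations of the forms
$$
z_k=0,\qquad z_k=z_l,\qquad z_k+z_l=z_m,\qquad z_kz_l=z_m .
$$
The indices in each equation are distinct, and non-zero in the last case. Each $z_k$ is a fixed integer polynomial in the old variables. Let $z^0$ be the value of $z$ when these are all $0$; it solves the system modulo $4$.

Let $(e_k)$ be the standard basis and $(e_k^\ast)$ its dual. Define a configuration $\sigma(z)$ with the following members:
\begin{itemize}
\item the vectors $e_k$, \ $e_k+e_l$ ($k\ne l$), \ $U=\sum e_k$ \ and \ $P=\sum z_ke_k$;
\item the forms $e_k^\ast$ and $e_k^\ast-e_l^\ast$ ($k\neq l$);
\item for each equation $z_k+z_l=z_m$, the form $e_k^\ast+e_l^\ast-e_m^\ast$;
\item for each equation $z_kz_l=z_m$, the vector $Q=e_0+e_l+z_k(e_k+e_m)$ and the forms $\lambda=e_k^\ast-z_ke_0^\ast$ and $\mu=e_m^\ast-z_ke_l^\ast$.
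\end{itemize}
Let $E$ consist of all pairs on which the value is identically zero in $z$, together with one pair for each equation: $P$ paired with $e_k^\ast$, $e_k^\ast-e_l^\ast$, $e_k^\ast+e_l^\ast-e_m^\ast$ or $\mu$, respectively. Then $\sigma(z)$ is exact precisely when $z$ solves the system. Put $\sigma^0=\sigma(z^0)$. This proves (c). It also proves (a), since we can clear odd denominators by multiplying each member by an integer congruent to $1$ modulo $4$.

For (b) we work over $\ZZ_{(2)}$, calling the members of the given configuration by the names above. Those called $e_k$ form a basis, and the one called $U$ has unit coordinates in it. After a change of basis congruent to the identity modulo $2$, and after rescaling members by units, they are equal to $e_k$ and $\sum e_k$. The member called $P$ has a unit as its $0$-th coordinate; we rescale it to $\sum z_ke_k$ with $z_0=1$.

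Each remaining member is non-zero modulo $2$, and its incidences force it to be a unit multiple of the corresponding member of $\sigma(z)$. To see this, take them in the following order. The form $e_k^\ast$ is determined by the $e_l$. For each of the others, incidence with the basis or its dual determines which coordinates may be non-zero, and then:
\begin{itemize}
\item $e_k^\ast-e_l^\ast$ is determined by $U$, and $e_k+e_l$ by $e_k^\ast-e_l^\ast$;
\item $e_k^\ast+e_l^\ast-e_m^\ast$ is determined by $e_k+e_m$ and $e_l+e_m$;
\item $\lambda$ is determined by $P$; \ $Q$ by $e_0^\ast-e_l^\ast$, $e_k^\ast-e_m^\ast$ and $\lambda$; \ and $\mu$ by $Q$.
\end{itemize}
Hence $\sigma(z)$ is exact, so $z$ is a rational solution of the system.
\end{proof}

From now on we fix $f$, the incidence problem, and $\sigma^0$.

\subsection{a graded ring}\label{sring}
Let $L$ be the free abelian group on the \emph{generators}
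$$
a_i,\ m_i\ (i\in I),\qquad b_j,\ t_j\ (j\in J),\qquad v_1,\dotsc,v_r,\qquad c_{ij}\ ((i,j)\notin E).
$$
We identify $\ZZ^r$ with the span $V$ of the $v_k$. Call the $a_i$ and $b_j$ \emph{labels}, and let $M\subset L$ be the span of the other generators.

Put $g=2|I|+|J|+r$. Choose distinct powers $N_u>2^{g+10}$ of $100$, one for each label $u$, and a still larger power $n$ of $100$. Grade $L$ by
\begin{equation}\label{edeg}
\begin{gathered}
|u|=5N_u,\qquad |v_k|=n,\qquad |m_i|=n-|a_i|,\\
|t_j|=n+|b_j|,\qquad |c_{ij}|=n-|a_i|+|b_j| .
\end{gathered}
\end{equation}
All these degrees are divisible by $8$. An integer $cn+\sum_u c_uN_u+\varepsilon$, where $|c|$, $|c_u|$ and $|\varepsilon|$ are less than $50$, determines its coefficients. We use this whenever we compare degrees. In particular:
\begin{equation}\label{egap}
\text{if $(i,j)\in E$, then $L$ vanishes in degrees $|b_j|+|a_i|$ and $|b_j|+|m_i|$.}
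\end{equation}

A configuration $\sigma$ over $\Lambda$ defines a graded bilinear product on $L\otimes\Lambda$ by
$$
m_ia_i=p_i,\qquad b_jv=\ell_j(v)\,t_j\quad(v\in V),
$$
$$
b_jm_i=c_{ij},\qquad c_{ij}a_i=\ell_j(p_i)\,t_j\qquad((i,j)\notin E),
$$
all other products of generators being zero. We call the result $L(\sigma)$. The only triples of generators with a non-zero product, under either bracketing, are of the form $(b_j,m_i,a_i)$. Therefore $L(\sigma)$ is associative if and only if $\sigma$ is exact, and it is then nilpotent.

\section{A family of simplicial groups}\label{csg}

We now construct a space on which every exact integral lift of $\sigma^0$ defines a group structure.

\subsection{groups of cocycles}
Let $\K$ be the simplicial abelian group whose $q$-simplices are
$$
\bigoplus_d Z^d(\Delta[q];L_d),
$$
where $Z^d$ denotes normalized cocycles. This is the product, over the generators $e$, of the standard models of $K(\ZZ,|e|)$. We write $e$ also for the corresponding fundamental class. Define $\bar\K$ in the same way from $L/2$, with fundamental classes $\bar e$. Reduction $\K\to\bar\K$ is a surjective homomorphism, hence a Kan fibration.

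For an integral configuration $\sigma$, the cup product and the product of $L(\sigma)$ give a simplicial operation
\begin{equation}\label{ecirc}
x\circ y=x+y+xy
\end{equation}
on $\K$, with unit $0$. If $\sigma$ is exact, this is a group law, since cup products of cochains are strictly associative and $L(\sigma)$ is nilpotent. In the same way $\sigma^0$ makes $\bar\K$ a simplicial group, and we always give $\bar\K$ this structure. The reduction map is multiplicative whenever $\sigma\equiv\sigma^0\pmod2$.

\subsection{test complexes}\label{stest}
Let $\EE_1$ consist of the $a_i$ and $m_i$, and $\EE_2$ of the $b_j$ and $v_k$. Number these $g$ generators by $\kappa(e)=2,\dotsc,g+1$, and write
$$
|e|=8+8h(e)+2^{\kappa(e)+1},
$$
so that $h(e)$ is a positive integer. Choose $q_0$ with $2^{q_0}\geq4h(e)$ for all $e$, and put $q_1=q_0+g+2$ and $q_2=q_1+2$. For $s=1,2$ let
$$
\Q_s=\CP^{2^{q_0}}\wedge\CP^{2^{q_s}},\qquad
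\C=\bS{8}\cup_\eta\be{10}\cup_\nu\be{12},\qquad \T_s=\Q_s\wedge\C,
$$
where the two upper cells of $\C$ are attached to $\bS8$ by the Hopf maps. Put $D_s=\dim\Q_s+8$. Then $\dim\T_s=D_s+4$, each $D_s$ is divisible by $8$, and $D_2>2D_1+6$.

The group $\tilde H^\ast(\Q_s;\ZZ)$ has a basis of monomials $x^ky^l$ with $k,l\geq1$. Let $\omega$ be the top one, and let $\gamma_8,\gamma_{10},\gamma_{12}$ be the generators of $\tilde H^\ast(\C;\ZZ)$. Set $\omega_s'=\omega\otimes\gamma_{10}$ and $\omega_s''=\omega\otimes\gamma_{12}$. On $\T=\T_1\vee\T_2$ define classes
$$
e_T=x^{4h(e)}y^{2^{\kappa(e)}}\otimes\gamma_8\in H^{|e|}(\T_s;\ZZ)\qquad(e\in\EE_s),
$$
and put $e_T=0$ for the other generators. The non-zero $e_T$ are distinct members of a basis of $H^\ast(\T;\ZZ)$.

Write $\T=\T_0\wedge\bS1$ with $\T_0$ a suspension, and let
$$
\T'=\T_0\wedge(\bS1\cup_4\be2)\supset\T .
$$
This is a suspension whose reduced homology groups are finite $2$-groups. Since $\St$ acts trivially on the cohomology of $\bS1\cup_4\be2$, we may regard $H^\ast(\T;\FF)$ as a direct summand of the $\St$-module $H^\ast(\T';\FF)$. The classes $e_T$ then define a map $\T'\to\bar\K$.

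\begin{defn}\label{dX}
Extend $\T'\to\bar\K$ to a homomorphism $F\T'\to\bar\K$, where $F\T'\simeq\Omega\Sigma\T'$ is Milnor's free simplicial group. Let
$$
\G=P_{2D_2+6}F\T'
$$
be its Moore--Postnikov section, which is again a simplicial group. All generators have degree less than $2D_2+6$, so the homomorphism factors through $\G$. Define
$$
\X_f=\K\times_{\bar\K}\G .
$$
We denote the pullbacks of the classes $e$ and $\bar e$ by the same symbols.
\end{defn}

The homotopy groups of $\G$ and $\bar\K$ are finite $2$-groups. Thus $\X_f$ is a Postnikov piece, and $\X_f\to\K$ is an equivalence away from $2$.

\begin{prop}\label{pex}
The space $\X_f$ is an $H$-space, and each of its $p$-completions is a loop space. If $f$ has a rational zero, then $\X_f$ is a loop space.
\end{prop}

\begin{proof}
For any $\sigma\equiv\sigma^0\pmod 2$, the operation \eqref{ecirc} and the group law of $\G$ give a unital multiplication on the pullback $\X_f$. Taking $\sigma=\sigma^0$ shows that $\X_f$ is an $H$-space. If $f$ has a rational zero, we can take $\sigma$ exact by Proposition \ref{pinc}(a), and $\X_f$ becomes a simplicial group.

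The $2$-completion of $\X_f$ is obtained by using $L\otimes\Zt$ in place of $L$ in the definition of $\K$. It is a simplicial group by Proposition \ref{pinc}(c). The other completions are products of Eilenberg--Mac Lane spaces.
\end{proof}

\section{Recovering the commutators}\label{ccom}

That Steenrod operations can force an $H$-space to be non-commutative is a classical idea (compare \cite{Brw}). We need enough relations in $H^\ast(\X_f;\FF)$ to determine all the relevant commutators. Put
$$
\Theta_s=\omega_s'\otimes\omega_s''+\omega_s''\otimes\omega_s'\in H^{2D_s+6}(\T_s\wedge\T_s;\FF).
$$

\begin{lemma}\label{lind}
Fix $s\in\{1,2\}$. There are elements $\zeta\neq0$ and $\lambda_e$ \textup{(}$e\in\EE_s$\textup{)} of $\St_\ast$ such that:
\begin{enumerate}
\item[(a)] for $u,u'\in\EE_s$ and $\theta\in\St$ of degree $2D_s+6-|u|-|u'|$,
$$
\theta(u_T\otimes u'_T)=\langle\theta,\zeta\lambda_u\lambda_{u'}\rangle\,\Theta_s;
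$$
\item[(b)] the products $\lambda_u\lambda_{u'}$, indexed by unordered pairs \textup{(}with $u=u'$ allowed\textup{)}, are linearly independent.
\end{enumerate}
Moreover, $\St e_T$ vanishes in degrees congruent to $6$ modulo $8$.
\end{lemma}

\begin{proof}
The classes $x^{4k}y^{4l}\otimes\gamma_d$ span an $\St$-submodule $U_s$ of $H^\ast(\T_s;\FF)$. It contains the $e_T$ with $e\in\EE_s$, and lies in degrees $0$, $2$ and $4$ modulo $8$. This gives the last assertion. It also shows that in degree $2D_s+6$ the module $U_s\otimes U_s$ has basis $\omega_s'\otimes\omega_s''$, $\omega_s''\otimes\omega_s'$.

Define $\lambda_e$ by letting $\langle\theta,\lambda_e\rangle$ be the coefficient of $\omega$ in $\theta(x^{4h(e)}y^{2^{\kappa(e)}})$. Similarly, let $\langle\theta,\zeta'\rangle$ and $\langle\theta,\zeta''\rangle$ be the coefficients of $\gamma_{10}$ and $\gamma_{12}$ in $\theta\gamma_8$. Since $Sq^2$ and $Sq^4$ detect the Hopf maps, $\zeta=\zeta'\zeta''$ is non-zero. By the Cartan formula, the two coefficients of $\theta(u_T\otimes u'_T)$ are
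$$
\langle\theta,\lambda_u\zeta'\lambda_{u'}\zeta''\rangle\quad\text{and}\quad
\langle\theta,\lambda_u\zeta''\lambda_{u'}\zeta'\rangle .
$$
They are equal because $\St_\ast$ is commutative. This proves (a).

Milnor's coaction sends $x$ to $\sum_i\xi_i^2x^{2^i}$, and likewise for $y$. Hence
$$
\lambda_e=\lambda'_e\cdot\xi_{q_s-\kappa(e)}^{\,2^{\kappa(e)+1}},
$$
where $\lambda'_e\in\FF[\xi_1,\dotsc,\xi_{q_0}]$ is the coefficient of $x^{2^{q_0}}$ in $(\sum_i\xi_i^2x^{2^i})^{4h(e)}$. The indices $q_s-\kappa(e)$ are distinct and larger than $q_0$. So (b) follows once we know that $\lambda'_e\neq0$.

For this, set all $\xi_i=1$, and write $\psi=\sum_i x^{2^i}$, $Q=2^{q_0}$ and $k=4h(e)\leq Q$. Then $x=\psi+\psi^2$ and $dx=d\psi$. The coefficient of $x^Q$ in $\psi^k$ is the residue of $\psi^k(\psi+\psi^2)^{-Q-1}d\psi$, that is, the coefficient of $\psi^{Q-k}$ in $(1+\psi)^{-Q-1}$. This is $1$, since $(1+\psi)^{-Q-1}\equiv(1+\psi)^{-1}$ modulo $\psi^Q$.
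\end{proof}

In the rest of this section, $(w,s)$ is either $(v_k,1)$ or $(t_j,2)$. Let $\bar\alpha^w_{uu'}\in\FF$ be the coefficient of $w$ in the product $uu'$ in $L(\sigma^0)/2$.

\begin{lemma}\label{lrel}
There are classes $z_s',z_s''\in H^\ast(\G;\FF)$, restricting to $\omega_s',\omega_s''$ on $\T$, such that for every $\theta\in\St$ of degree $2D_s+6-|w|$,
\begin{equation}\label{erel}
\theta\bar w=\Big\langle\theta,\ \zeta\sum_{u,u'\in\EE_s}\bar\alpha^w_{uu'}\lambda_u\lambda_{u'}\Big\rangle\, z_s'z_s''\qquad\text{in }H^\ast(\G;\FF).
\end{equation}
\end{lemma}

\begin{proof}
In these degrees $\G$ has the cohomology of $F\T'$, whose homology is the tensor algebra on $\tilde H_\ast(\T';\FF)$. Thus a class $z$ is determined by its components $z^{(d)}\in\tilde H^\ast(\T';\FF)^{\otimes d}$. These are obtained by pulling back along the product map $(\T')^d\to F\T'$ and projecting, so they are $\St$-linear in $z$.

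Let $z_s'$ and $z_s''$ have first components $\omega'_s$ and $\omega''_s$, and no others. Cup products vanish in $\T'$, so the only non-zero component of $z_s'z_s''$ is $\Theta_s$.

By \eqref{ecirc}, $\bar w^{(d)}$ is the coefficient of $w$ in the $d$-fold external power of $\sum_e e_T\,e$, computed in $L(\sigma^0)/2$. In particular
$$
\bar w^{(2)}=\sum_{u,u'\in\EE_s}\bar\alpha^w_{uu'}\,u_T\otimes u'_T .
$$
By Lemma \ref{lind}(a), the second components of the two sides of \eqref{erel} agree.

For $w=v_k$, the only other component is $\bar w^{(1)}=(v_k)_T$. It is killed by $\theta$, since $2D_1+6\equiv6\pmod 8$. For $w=t_j$, the only other component is $\bar w^{(3)}$, a sum of terms $(b_j)_T\otimes(m_i)_T\otimes(a_i)_T$. It lies in the cohomology of $\T_2\wedge\T_1\wedge\T_1$, which has dimension $D_2+2D_1+12<2D_2+6$. So it too is killed by $\theta$.
\end{proof}

Now let $\mu$ be \emph{any} $H$-multiplication on $\X_f$. The ring $H^\ast(\X_f;\QQ)$ is polynomial on the generators $e$. Let $\alpha^w_{uu'}\in\QQ$ be the coefficient of $u\otimes u'$ in $\mu^\ast w$.

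\begin{prop}\label{pforce}
For $u,u'\in\EE_s$ the number $\alpha^w_{uu'}$ is an integer, and for $u\neq u'$,
$$
\alpha^w_{uu'}-\alpha^w_{u'u}\equiv\bar\alpha^w_{uu'}+\bar\alpha^w_{u'u}\pmod2 .
$$
\end{prop}

\begin{proof}
The map $\T_s\to\K$ given by the classes $e_T$ and the map $\T_s\to\T'\to\G$ become homotopic in $\bar\K$. They therefore lift to a map $\tau:\T_s\to\X_f$. For a reduced cohomology class $z$ of $\X_f$, write
$$
(\tau\times\tau)^\ast\mu^\ast z=\tau^\ast z\otimes1+1\otimes\tau^\ast z+z^\sharp,\qquad z^\sharp\in\tilde H^\ast(\T_s\wedge\T_s).
$$
The operation $\sharp$ commutes with change of coefficients and with $\St$. Since cup products vanish in $\T_s$, we have $(z_s'z_s'')^\sharp=\Theta_s$. For the same reason, rationally,
$$
w^\sharp=\sum_{u,u'\in\EE_s}\alpha^w_{uu'}\,u_T\otimes u'_T .
$$
But $w^\sharp$ is integral, and the $u_T\otimes u_T'$ are part of a basis of the free abelian group $H^\ast(\T_s\wedge\T_s;\ZZ)$. So the coefficients are integers, and the formula holds integrally.

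The reduction of $w$ modulo $2$ is $\bar w$. Apply $\sharp$ to \eqref{erel} and use Lemma \ref{lind}(a). This gives
$$
\Big\langle\theta,\ \zeta\sum_{u,u'\in\EE_s}(\alpha^w_{uu'}-\bar\alpha^w_{uu'})\lambda_u\lambda_{u'}\Big\rangle=0
$$
for every $\theta$ of the appropriate degree. As $\St_\ast$ is a domain, the sum is zero. Now apply Lemma \ref{lind}(b).
\end{proof}

\begin{thm}\label{tone}
The $H$-space $\X_f$ is homotopy equivalent to a loop space if and only if it admits a homotopy-associative multiplication, and this holds if and only if $f$ has a rational zero. All its $p$-completions are loop spaces.
\end{thm}

\begin{proof}
By Proposition \ref{pex}, it remains to find a zero of $f$ given a homotopy-associative multiplication $\mu$. In this case the primitives of $H_\ast(\X_f;\QQ)$ form a Lie algebra under the commutator. They are dual to the indecomposables in cohomology, so we may identify them with $L\otimes\QQ$. The coefficient of $w$ in $[u,u']$ is then $\alpha^w_{uu'}-\alpha^w_{u'u}$.

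Define $p_i$ and $\ell_j$ by
$$
p_i=[m_i,a_i]\in V\otimes\QQ,\qquad [b_j,v]=\ell_j(v)\,t_j .
$$
By Proposition \ref{pforce}, this configuration is integral and congruent to $\sigma^0$ modulo $2$. If $(i,j)\in E$, then $[b_j,m_i]=[b_j,a_i]=0$ by \eqref{egap}. The Jacobi identity gives
$$
\ell_j(p_i)\,t_j=[b_j,[m_i,a_i]]=0 .
$$
So the configuration is exact, and Proposition \ref{pinc}(b) applies.
\end{proof}

\begin{example}
Taking $f=1$, we obtain an $H$-space all of whose $p$-completions are loop spaces, but which has no homotopy-associative multiplication. Such a multiplication would produce a rational root of $s^2+s+4$.
\end{example}

\section{A family of $H$-groups}\label{chg}

For Theorem B, the constants $p_i$ and $\ell_j$ must be hidden from the rational Samelson products. We achieve this by replacing each label with a cohomology class which is half of a cup product, so that its suspension has finite order.

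\subsection{the base}\label{sbase}
Let $R$ be the first Postnikov section of the sphere spectrum. It is an $E_\infty$ ring spectrum, with $\pi_0R=\ZZ$ and $\pi_1R=\ZZ/2$ generated by $\eta$. For each label $u$, let
$$
\W_u=(\bS{2N_u}\vee\bS{3N_u+1})\cup_{2[x_u,y_u]}\be{|u|+1},\qquad \B_u=P_{|u|+2}\W_u,
$$
where $x_u$ and $y_u$ are the inclusions of the two spheres. Put $\B=\prod_u\B_u$. The collapse map $q:\W_u\to\bS{|u|+1}$ induces
$$
\B_u\longrightarrow P_{|u|+2}\bS{|u|+1}=\Omega^\infty\Sigma^{|u|+1}R,
$$
and hence a class $\rho_u\in\tilde R^{|u|+1}(\B)$. Its cohomology suspension $s_u\in\tilde R^{|u|}(\Omega\B)$ is primitive.

The image of $2\rho_u$ in integral cohomology is, up to sign, the cup product of the classes dual to $x_u$ and $y_u$. Hence $2s_u$ maps to zero in integral cohomology. The kernel of $R^\ast\to H^\ast(-;\ZZ)$ is annihilated by $2$, so
\begin{equation}\label{efour}
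4s_u=0 .
\end{equation}

\subsection{the multiplication}\label{smult}
For a set of generators spanning $M'\subseteq M$, write $RM'$ for the wedge of the corresponding spectra $\Sigma^{|e|}R$. Given an integral configuration $\sigma$, let $\delta_{a_i}$ be right multiplication by $a_i$ on $M\subset L(\sigma)$, and $\delta_{b_j}$ left multiplication by $b_j$. We have
$$
\delta_{a_i}\delta_{a_{i'}}=\delta_{b_j}\delta_{b_{j'}}=0 .
$$
The commutator of $\delta_{a_i}$ and $\delta_{b_j}$ is zero if $(i,j)\notin E$. Otherwise its only possibly non-zero entry is $\pm\ell_j(p_i)$.

Homotopy classes of $R$-linear maps $(\Omega\B)_+\wedge RM\to RM$ are matrices with entries in $R^\ast(\Omega\B)$. Put
$$
\varphi_\sigma=\Big(1+\sum_js_{b_j}\delta_{b_j}\Big)\Big(1+\sum_is_{a_i}\delta_{a_i}\Big),
$$
and define a multiplication on $\Omega\B\times\Omega^\infty RM$ by
\begin{equation}\label{esemi}
(\beta,m)\cdot(\beta',m')=(\beta\beta',\ m+\varphi_\sigma(\beta)m').
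\end{equation}
By \eqref{efour}, its homotopy class depends only on $\sigma$ modulo $4$.

\begin{defn}
$\Z_f$ is the Postnikov piece $\Omega\B\times\Omega^\infty RM$, with the multiplication \eqref{esemi} for $\sigma=\sigma^0$.
\end{defn}

\begin{prop}\label{phg}
$\Z_f$ is an $H$-group, and each of its $p$-completions is $H$-equivalent to a loop space. If $f$ has a rational zero, then $\Z_f$ is $H$-equivalent to a loop space.
\end{prop}

\begin{proof}
For $\sigma=\sigma^0$ the operators $\delta_u$ commute modulo $4$. Using \eqref{efour} and the primitivity of the $s_u$, we get $\varphi_\sigma(\beta\beta')=\varphi_\sigma(\beta)\varphi_\sigma(\beta')$ as matrices over $R^\ast(\Omega\B\times\Omega\B)$. So \eqref{esemi} is homotopy-associative.

Suppose that $f$ has a rational zero, and choose an exact $\sigma\equiv\sigma^0\pmod4$. It suffices to find a local system $\MM$ of $R$-modules over $\B$, with fibre $RM$, whose monodromy $(\Omega\B)_+\wedge RM\to RM$ is homotopic to $\varphi_\sigma$. Indeed, $\Omega^\infty\Sigma\MM$ is then a fibration over $\B$ with a section. The loop space of its total space is the semidirect product of $\Omega\B$ and $\Omega^\infty RM$, whose multiplication is \eqref{esemi}.

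A map $RM'\to\Sigma RM''$ of constant local systems is a matrix of $R$-cohomology classes. If these are reduced, its homotopy fibre is a local system with fibre $RM'\vee RM''$. The monodromy is the identity plus the cohomology suspension of the matrix (this fixes our sign convention for the suspension).

Write $\B=\B'\times\B''$, with $\B'=\prod\B_{a_i}$ and $\B''=\prod\B_{b_j}$. Let $M_m$, $M_c$ and $M_t$ be the spans of the $m_i$, the $c_{ij}$ and the $t_j$. Over $\B'$, let $\NN'$ and $\NN''$ be the homotopy fibres of $\sum_i\rho_{a_i}\delta_{a_i}$, regarded as a map
$$
RM_m\to\Sigma RV\qquad\text{and}\qquad RM_c\to\Sigma RM_t,
$$
respectively. As $\sigma$ is exact, $\delta_{b_j}$ commutes with every $\delta_{a_i}$. It therefore induces a map $\tilde\delta_j:\Sigma^{|b_j|}\NN'\to\NN''$. Over the base point, $\tilde\delta_j$ is the matrix $\delta_{b_j}$, because any component from $\Sigma^{|b_j|}RM_m$ to $RM_t$ vanishes for reasons of degree.

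Over $\B'\times\B''$, let $\MM$ be the homotopy fibre of
$$
\sum_j\rho_{b_j}\tilde\delta_j:\NN'\longrightarrow\Sigma\NN'' .
$$
Its restriction to $\B'$ is $\NN'\vee\NN''$, with monodromy $1+\sum s_{a_i}\delta_{a_i}$. Its restriction to $\B''$ has monodromy $1+\sum s_{b_j}\delta_{b_j}$. Hence its monodromy is $\varphi_\sigma$, as required.

For arbitrary $f$, the same argument applies to the $2$-completion of $R$, using Proposition \ref{pinc}(c). At an odd prime the $s_u$ vanish, and \eqref{esemi} is a product of loop multiplications.
\end{proof}

\section{Realizing the delooped \Pa}\label{cpa}

It remains to extract a zero of $f$ from a space realizing $G_\ast=\Omega^{-1}\pis\Z_f$.

\subsection{the \Pa\ $G_\ast$}\label{sG}
Both factors of $\Z_f$ are included by $H$-maps. So $G_\ast$ is the sum of the sub-\Pa s $\pis\B$ and $\pis\Omega^\infty\Sigma RM$, and all non-zero groups of the first lie below those of the second. The second consists of the groups
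$$
G_{d+1}=M_d,\qquad G_{d+2}=M_d/2\qquad(M_d\neq0),
$$
and composition with $\eta$ is reduction modulo $2$. We write $\hat e\in G_{|e|+1}$ for the element corresponding to $e\in M$.

By \eqref{esemi}, the Samelson product of $\beta\in\pis\Omega\B$ with $e$ is $\pm(\varphi_{\sigma^0}(\beta)-1)e$. Products of the $s_u$ vanish on a sphere. Moreover, a class $\gamma\in G_{|u|+2}$ is sent to zero by $\rho_{u'}$ for $u'\neq u$, for reasons of degree. Therefore
\begin{equation}\label{ewh}
[\gamma,\hat e]=\widehat{\delta_ue}\circ\eta\qquad\text{if $\gamma\in G_{|u|+2}$ and $(\rho_u)_\ast\gamma=\eta$,}
\end{equation}
where $\delta_u$ is formed using $\sigma^0$. The next lemma shows that the condition on $\gamma$ follows from a primary relation.

\begin{lemma}\label{lmoore}
There is a $\gamma\in\pi_{|u|+2}\W_u$ with $2\gamma=[x_u,y_u]\circ\eta^2$. Every such $\gamma$ satisfies $q\circ\gamma=\eta$.
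\end{lemma}

\begin{proof}
The Moore space $\bS{|u|}\cup_2\be{|u|+1}$ maps to $\W_u$, by $[x_u,y_u]$ on the bottom cell. Its homotopy group in degree $|u|+2$ is $\ZZ/4$, and twice a generator is $\eta^2$ on the bottom cell. This gives existence.

Let $\W_u^0$ be the wedge of the two spheres. By the Blakers--Massey theorem, $q$ identifies $\pi_d(\W_u,\W_u^0)$ with $\pi_d\bS{|u|+1}$ for $d\leq|u|+3$. The boundary map in degree $|u|+3$ sends $\eta^2$ to $2[x_u,y_u]\circ\eta^2=0$. So $\pi_{|u|+2}\W_u^0$ maps isomorphically to the kernel of $q_\ast$. By Hilton's theorem, $[x_u,y_u]\circ\eta^2$ generates a direct summand $\ZZ/2$ of this group, and so is not divisible by $2$ in it. Hence $q\circ\gamma\neq0$.
\end{proof}

\subsection{triple products}\label{strip}
Suppose that $\Y$ realizes $G_\ast$, and identify $\pis\Y$ with $G_\ast$. Let $(u,e)$ be one of the pairs $(a_i,m_i)$ or $(b_j,v_k)$.

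Since $2[x_u,y_u]=0$ in $G_\ast$, the classes $x_u$ and $y_u$ extend to a map $\W_u\to\Y$. Let $\A$ be the complement of the top cell in $\W_u\times\bS{|e|+1}$, and let $\chi$ be the attaching map of that cell. By \eqref{edeg}, the groups containing $[x_u,\hat e]$ and $[y_u,\hat e]$ are zero. So our map and $\hat e$ together extend to a map $\Phi:\A\to\Y$. Fix one, and put
$$
o(u,e)=\Phi\circ\chi\in G_{|u|+|e|+1}=M_{|u|+|e|}.
$$
Define an integral configuration $\sigma$ by
\begin{equation}\label{econf}
p_i=o(a_i,m_i)\in V,\qquad \ell_j(v_k)\,t_j=o(b_j,v_k).
\end{equation}

\begin{lemma}\label{lcong}
The configuration \eqref{econf} is congruent to $\sigma^0$ modulo $2$.
\end{lemma}

\begin{proof}
Take $\gamma$ as in Lemma \ref{lmoore}, and let $\iota$ be the inclusion of $\bS{|e|+1}$ in $\A$. Consider the map of pairs
$$
\gamma\times1:(\bS{|u|+2}\times\bS{|e|+1},\ \bS{|u|+2}\vee\bS{|e|+1})\longrightarrow(\W_u\times\bS{|e|+1},\ \A).
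$$
On the quotient spheres it induces a suspension of $q\circ\gamma=\eta$. By the Blakers--Massey theorem, it therefore sends the top cell of the source to the top cell of the target composed with $\eta$. Taking boundaries gives $[\gamma,\iota]=\chi\circ\eta$ in $\pis\A$. Hence
$$
[\Phi_\ast\gamma,\hat e]=o(u,e)\circ\eta\qquad\text{in }G_\ast .
$$

Now $\Phi_\ast\gamma$ lies in $G_{|u|+2}=\pi_{|u|+2}\B$, and $2\Phi_\ast\gamma=[x_u,y_u]\circ\eta^2$. Its component in $\pi_{|u|+2}\B_u=\pi_{|u|+2}\W_u$ satisfies the same relation. By Lemma \ref{lmoore}, $(\rho_u)_\ast\Phi_\ast\gamma=\eta$. Comparing with \eqref{ewh}, we get $o(u,e)\equiv\delta_ue\pmod2$, which is the claim.
\end{proof}

\begin{lemma}\label{lexact}
The configuration \eqref{econf} is exact.
\end{lemma}

\begin{proof}
We use the minimal Sullivan model of $\Y$ (see \cite{FHT}), whose generators are dual to a basis of $G_\ast\otimes\QQ$. Rationally, $\W_u$ is a product of two spheres. So for each label $u$ there are generators $x_u$, $y_u$ and $z_u$, of degrees $2N_u$, $3N_u+1$ and $4N_u-1$. The remaining generators are the $\hat e$, for $e$ a generator of $M$.

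We first relate $o(u,e)$ to the differential, as in \cite{AAr}. Let $w$ be a generator of $M$ of degree $|u|+|e|$. The composite $\A\to\Y\to P_{|w|}\Y$ extends over $\W_u\times\bS{|e|+1}$. The $w$-component of the next $k$-invariant pulls back to the top class, multiplied by $\pm$ the coefficient of $w$ in $o(u,e)$. Rationally this $k$-invariant is represented by $d\hat w$.

The space $\W_u\times\bS{|e|+1}$ is formal, so the extension is modelled by an algebra map to its cohomology. By \eqref{edeg}, the only generators with non-zero image are $x_u$, $y_u$ and $\hat e$. Their product is $\pm2$ times the top class. Thus the coefficient of $w$ in $o(u,e)$ is $\pm2$ times the coefficient of $x_uy_u\hat e$ in $d\hat w$, with a sign depending only on $u$ and $|e|$.

Now let $(i,j)\in E$, write $a=a_i$ and $b=b_j$, and consider the coefficient of the monomial
$$
x_a\,y_a\,x_b\,y_b\,\hat m_i
$$
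in $d^2\hat t_j=0$. A contribution comes from a generator $\epsilon$ such that $d\epsilon$ involves a product of at least two of these five factors, while $d\hat t_j$ involves $\epsilon$ times the remaining ones. Let $S$ be the total degree of those among $x_a,y_a,x_b,y_b$ which occur in the first product.

If that product does not contain $\hat m_i$, then $\epsilon$ has degree $S-1$, where $S$ is a sum of at least two of the four degrees. No generator has such a degree.

If it contains $\hat m_i$, then $\epsilon=\hat e$ with $|e|=|m_i|+S-1$. By \eqref{edeg}, this forces $S=|a|+1$ or $S=|b|+1$. The second case is excluded by \eqref{egap}. In the first, $e$ is one of the $v_k$ and the product is $x_ay_a\hat m_i$.

So the coefficient in question is, up to sign,
$$
\sum_k(\text{coefficient of }x_by_b\hat v_k\text{ in }d\hat t_j)\,(\text{coefficient of }x_ay_a\hat m_i\text{ in }d\hat v_k)=\pm\tfrac14\,\ell_j(p_i).
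$$
Hence $\ell_j(p_i)=0$.
\end{proof}

We can now collect the results of the last two sections.

\begin{thm}\label{ttwo}
The $H$-group $\Z_f$ is $H$-equivalent to a loop space if and only if $\Omega^{-1}\pis\Z_f$ is realizable, and this holds if and only if $f$ has a rational zero. All its $p$-completions are $H$-equivalent to loop spaces.
\end{thm}

\begin{proof}
If $\Z_f$ is $H$-equivalent to $\Omega\Y$, with $\Y$ connected, then $\Y$ realizes $\Omega^{-1}\pis\Z_f$. If this \Pa\ is realizable, then $f$ has a rational zero by Lemmas \ref{lcong} and \ref{lexact} and Proposition \ref{pinc}(b). The rest is Proposition \ref{phg}.
\end{proof}

\subsection{algorithms}\label{salg}
To deduce Corollary C we must say how the input is presented. A Postnikov piece is given as $P_d\W$, for an integer $d$ and a finite simply connected complex $\W$. A multiplication on it is given by a simplicial map to $\W$ from a subdivision of the $(d+1)$-skeleton of $\W\times\W$. A \Pa\ as in the corollary is given by presentations of its groups and the values of the primary operations on generators.

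For simply connected spaces, homotopy groups, Postnikov sections, loop spaces, and principal fibrations with Eilenberg--Mac Lane fibre can be computed in any finite range of dimensions \cite{Bro,RSe,CKP}. A solution to a homotopy extension or lifting problem for finite complexes, once known to exist, can be found by enumerating simplicial maps and homotopies. These are the only operations we need.

Indeed, $\X_f$ is the homotopy fibre of the map $\G\to\prod_eK(\ZZ,|e|+1)$ given by the integral Bocksteins of the classes $\bar e$. Here $\G$ is a Postnikov section of a finite stage of the James construction on $\T'$, on which \eqref{ecirc} gives explicit cocycles for the $\bar e$.

Similarly, $\Z_f$ is the product of $\Omega\B$ and the spaces $P_{|e|+1}\bS{|e|}$. The maps in \eqref{esemi} are composites of loop multiplication, the loops on the maps $\rho_u$, and the sum and product maps of $R$-cohomology. The latter are the unique extensions, to these Postnikov sections, of the fold maps and smash products of spheres. The operations of $\Omega^{-1}\pis\Z_f$ are explicit composites involving this multiplication \cite[\S 3]{BlaL}, so they are computable too.

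An algorithm for any of the three problems in Corollary C would therefore decide, by Theorem \ref{tone} or \ref{ttwo}, whether $f$ has a rational zero. This contradicts \cite{OAI}.

\begin{remark}
In particular, no algorithm tests the coherent vanishing in \cite[Theorem A]{BlaL}. This already fails for the first family of operations, and for $H$-groups such as $\Z_f$ whose underlying space is a loop space. Our examples are infinite-dimensional, so they say nothing about finite $H$-spaces. We have also not treated the recognition of iterated loop spaces, for which one would have to recover Browder brackets, rather than commutators, from the homotopy type.
\end{remark}

\begin{thebibliography}{MM2}

\bibitem[AA]{AAr} P.~Andrews and M.~Arkowitz, Sullivan's minimal models and higher order Whitehead products, \emph{Canad.\ J.\ Math.} \textbf{30} (1978), 961--982.

\bibitem[An]{Ani} D.J.~Anick, Diophantine equations, Hilbert series, and undecidable spaces, \emph{Ann.\ of Math.} \textbf{122} (1985), 87--112.

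\bibitem[B1]{BlaHH} D.~Blanc, Higher homotopy operations and the realizability of homotopy groups, \emph{Proc.\ London Math.\ Soc.} \textbf{70} (1995), 214--240.

\bibitem[B2]{BlaL} D.~Blanc, Loop spaces and homotopy operations, \emph{Fund.\ Math.} \textbf{154} (1997), 75--95; arXiv:math/9803055.

\bibitem[BDG]{BDG} D.~Blanc, W.G.~Dwyer and P.G.~Goerss, The realization space of a $\Pi$-algebra: a moduli problem in algebraic topology, \emph{Topology} \textbf{43} (2004), 857--892.

\bibitem[Bd]{Brw} W.~Browder, Homotopy commutative $H$-spaces, \emph{Ann.\ of Math.} \textbf{75} (1962), 283--311.

\bibitem[Bn]{Bro} E.H.~Brown, Finite computability of Postnikov complexes, \emph{Ann.\ of Math.} \textbf{65} (1957), 1--20.

\bibitem[C1]{CKE} M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'inek and U.~Wagner, Extendability of continuous maps is undecidable, \emph{Discrete Comput.\ Geom.} \textbf{51} (2014), 24--66.

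\bibitem[C2]{CKP} M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'inek and U.~Wagner, Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension, \emph{SIAM J.\ Comput.} \textbf{43} (2014), 1728--1780.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem[Ma]{Man} F.~Manin, Rational homotopy type and computability, arXiv:2007.10632.

\bibitem[M1]{MayS} J.P.~May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem[M2]{MayG} J.P.~May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math.\ \textbf{271}, Springer, 1972.

\bibitem[Mi]{Mil} J.~Milnor, The Steenrod algebra and its dual, \emph{Ann.\ of Math.} \textbf{67} (1958), 150--171.

\bibitem[Mn]{Mne} N.E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry -- Rohlin Seminar}, Lecture Notes in Math.\ \textbf{1346}, Springer, 1988, 527--543.

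\bibitem[O]{OAI} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[RS]{RSe} J.~Rubio and F.~Sergeraert, Constructive algebraic topology, \emph{Bull.\ Sci.\ Math.} \textbf{126} (2002), 389--412.

\bibitem[SS]{SS} M.~Schlessinger and J.~Stasheff, Deformation theory and rational homotopy type, arXiv:1211.1647.

\bibitem[Se]{Seg} G.~Segal, Categories and cohomology theories, \emph{Topology} \textbf{13} (1974), 293--312.

\bibitem[Si]{Sim} M.~\v Simkov\'a, Are two $H$-spaces homotopy equivalent?, arXiv:2203.00895.

\bibitem[Sta]{Sta} J.D.~Stasheff, Homotopy associativity of $H$-spaces, I, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{108} (1963), 275--292.

\bibitem[Stu]{Stu} B.~Sturmfels, On the decidability of Diophantine problems in combinatorial geometry, \emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{17} (1987), 121--124.

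\bibitem[Sug]{Sug} M.~Sugawara, A condition that a space is group-like, \emph{Math.\ J.\ Okayama Univ.} \textbf{7} (1957), 123--149.

\bibitem[Sun]{Sun} Z.-W.~Sun, 27 unknowns for Hilbert's tenth problem over the rationals, arXiv:2610.20691.

\bibitem[V]{Vak} R.~Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent.\ Math.} \textbf{164} (2006), 569--590.

\bibitem[W1]{GWh} G.W.~Whitehead, \emph{Elements of Homotopy Theory}, Springer, 1978.

\bibitem[W2]{JWh} J.H.C.~Whitehead, On the realizability of homotopy groups, \emph{Ann.\ of Math.} \textbf{50} (1949), 261--263.

\end{thebibliography}
\end{document}
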